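\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthma}{Theorem A}
\newtheorem*{mainthmb}{Theorem B}
\newtheorem*{mainthmc}{Theorem C}
\numberwithin{equation}{section}


\begin{document}
\title[Two cases of abundance]{Short proofs of two cases of abundance for $3$-folds in characteristic $p$}
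\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give direct proofs of the abundance theorems of Das and Waldron, in stronger forms: $(i)$ on an lc $3$-fold in any characteristic $p>0$, a nef $K_X+\Delta$ with $\kappa=1$ is semi-ample, and $(ii)$ on a klt $3$-fold in characteristic $p>5$, a numerically trivial $K_X+\Delta$ is torsion. The proof of $(i)$ uses neither the minimal model program for $3$-folds nor abundance for surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Das and Waldron \cite[Theorem A]{DW19} proved abundance for klt $3$-folds with $\kappa(X,K_X+\Delta)=1$ in characteristic $p>5$. Zhang \cite[Theorem 3.1]{Zha19} proved it independently, and Xu \cite[Theorem 5.1]{Xu22} extended it to lc pairs with $p>3$. Later work on abundance uses this case as an input (see for example \cite{Xu23}), and the whole conjecture for $3$-folds has recently been proved for $p>42$ in \cite{BWX26}. Our main purpose is to give an elementary proof of the Das--Waldron theorem. It works for lc pairs and for every $p$.

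\begin{mainthma}[Theorem \ref{thm:kappa1}]
Let $k$ be algebraically closed of characteristic $p>0$, and $(X,\Delta)$ a projective lc pair of dimension $3$ over $k$. If $K_X+\Delta$ is nef and $\kappa(X,K_X+\Delta)=1$, then it is semi-ample.
\end{mainthma}

The proofs in \cite{DW19} and \cite{Zha19} rest on two large theorems. One is the minimal model program for $3$-folds. The other is log abundance for surfaces over imperfect fields \cite{BCZ18, Tan20}, which Tanaka derives from log abundance over algebraically closed fields and a formula for $K_X$ under inseparable base change. We use neither. Like \cite{DW19}, which follows Kawamata \cite[Theorem 7.3]{Kaw85}, we pass to a generic fibre, but we take it in an arbitrary pencil in $|m(K_X+\Delta)|$. If the fixed part of the pencil met this fibre, we would find there a cycle $Z$ with $\omega_Z\cong\mcO_Z$, and the Frobenius thickenings of $Z$ would give $\kappa\geq2$. The only inputs are Riemann--Roch, duality, Castelnuovo's criterion and resolution, all for surfaces. The complete proof consists of Subsections \ref{sub:surfaces} and \ref{sub:kappa1}.

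The other two theorems of \cite{DW19} concern the case $K_X+\Delta\equiv0$. We deduce both from one statement, which holds in every dimension.

\begin{mainthmb}[Theorem \ref{thm:trivial}]
Let $(X,\Delta)$ be a projective pair over an algebraically closed field of characteristic $p>0$. Suppose that, at all but finitely many closed points $x$, the variety $X$ is smooth and $\mult_x\Delta<1$. If $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\mbQ0$.
\end{mainthmb}

\begin{mainthmc}[Theorem \ref{thm:klt}]
Over an algebraically closed field of characteristic $p>5$, every projective klt pair $(X,\Delta)$ of dimension $3$ with $K_X+\Delta\equiv0$ satisfies $K_X+\Delta\sim_\mbQ0$.
\end{mainthmc}

Theorem C contains \cite[Theorems B and C]{DW19}, without their conditions on uniruledness, on the Albanese dimension and on the coefficients of $\Delta$. In this generality it is due to Zhang \cite{Zha20} and Witaszek \cite{Wit21}. The earlier proofs divide into cases according to the Albanese morphism, whose fibres can be very singular. We instead make $X$ itself the generic fibre of a family, and use induction on the transcendence degree of the ground field. To pass from Theorem B to Theorem C we take a terminal model, as \cite{DW19} does. This is our only use of the minimal model program.

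Several of the ideas come from earlier work. The cycle $Z$ is a curve of canonical type in the sense of Mumford \cite{Mum69}, chosen in the manner of Laufer's minimally elliptic cycle \cite{Lau77}. Using adjunction to show that its normal bundle is torsion is a familiar step in log abundance for surfaces; see \cite{Tan20}. That such a curve then moves is Ma\c{s}ek's lemma \cite{Mas93}; see also \cite{Tot09}, and \cite{Tan20} for imperfect fields. We prove what we need of it by counting functions on thickenings, and the same count appears in \cite[Proposition 4.1]{Du26}.

In Theorem B, the nefness step is a variant of Patakfalvi's semi-positivity theorem \cite{Pat14}, proved with Keeler's regularity argument \cite{Kee08}. Lemma \ref{lem:model} is known in non-archimedean geometry as the existence of flat model metrics; compare \cite{BFJ16}. Ejiri \cite{Eji21} obtained the conclusion of Theorem B for strongly $F$-regular pairs of index prime to $p$ whose geometric generic Albanese fibre is strongly $F$-regular. For later work on the Albanese morphisms of such pairs see \cite{EP23, FZ26}.

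\section{Preliminaries}

A \emph{pair} $(X,\Delta)$ consists of a normal variety $X$ and an effective $\mbQ$-divisor $\Delta$ with $K_X+\Delta$ $\mbQ$-Cartier. We write $B=B^+-B^-$ for the decomposition of a $\mbQ$-divisor into its positive and negative parts. The absolute Frobenius is denoted by $\Fr$, and $q=p^e$ is always a power of the characteristic.

\subsection{Curves on a regular surface}\label{sub:surfaces}
Let $S$ be a regular integral projective surface over an arbitrary field $K$. Dimensions and degrees are taken over $K$. For a $\mbQ$-divisor $N$, the inequality $\kappa(N)\geq1$ means that some multiple $nN$ has two sections whose ratio is transcendental over $K$. This holds as soon as $h^0(nN)>h^0(\mcO_S)$. If $N$ is effective, $\kappa(N)$ depends only on $\Supp N$. We use three standard facts.

\begin{enumerate}
\item[(S1)] (Riemann--Roch) For a divisor $N$ we have $\chi(N)=\chi(\mcO_S)+\frac12N\cdot(N-K_S)$. Hence a nonzero effective $\mbQ$-divisor $N$ has $\kappa(N)\geq1$ if $N^2>0$, or if $N^2=0$ and $K_S\cdot N<0$.
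\item[(S2)] (Duality) An effective divisor $W$, viewed as a scheme, has dualizing sheaf $\omega_W=\mcO_W(K_S+W)$. We have $h^0(\omega_W)=h^1(\mcO_W)$ and $\chi(\mcO_W)=-\frac12W\cdot(K_S+W)$.
\item[(S3)] (Castelnuovo's criterion, \cite[\S27]{Lip69}) An integral curve $C$ with $K_S\cdot C<0$ and $C^2<0$ is the exceptional locus of a birational morphism to a regular projective surface.
\end{enumerate}

The rest of this section is needed only for Theorems B and C.

\subsection{Numerically trivial line bundles in families}
Let $V$ be a normal projective variety over an algebraically closed field. We write $\Pic^0(V)$ for the reduced identity component of its Picard scheme. It is an abelian variety dual to $\Alb(V)$, and it contains a positive power of every numerically trivial line bundle. The Hodge index theorem says that if $d=\dim V\geq2$, $A$ is ample, and a $\mbQ$-Cartier divisor $N$ satisfies $N\cdot A^{d-1}=0$ and $N^2\cdot A^{d-2}\geq0$, then $N\equiv0$. See \cite[\S\S9.5, 9.6 and Appendix B]{FGA}.

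\begin{lemma}\label{lem:model}
Let $k_0\subset k$ be algebraically closed fields, with $k$ of transcendence degree $1$ over $k_0$. Let $X\subset\mbP^N_k$ be a normal projective variety and $\mcL$ a numerically trivial line bundle on $X$. Let $K\subset k$ be a sufficiently large finitely generated extension of $k_0$, and $T$ the smooth projective curve with $k_0(T)=K$.

Then the descent $X_K$ of $X$ is the generic fibre of a morphism $f:\mcX\to T$ from a normal projective variety, such that a positive power of $\mcL$ extends to a line bundle $\mcN$ on $\mcX$ which is numerically trivial on every fibre.
\end{lemma}

\begin{proof}
Put $P=\Pic^0(X)$ and $n=\dim X$, and let $\mcP$ be a Poincar\'e bundle on $X\times P$. We may assume that $\mcL$ is a point $a\in P$ and that $\dim P>0$. Choose a very ample $\mcH=\mcH_1\boxtimes\mcH_2$ with $\mcP\otimes\mcH$ globally generated. The sections of $\mcP\otimes\mcH^{n+1}$ restrict to a space of dimension greater than $n$ on each $\{x\}\times P$. So a general member $D$ of this system contains no $\{x\}\times P$, and is therefore flat over $X$. Take $K$ so large that all these data are defined over it.

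Let $\mcA\to T$ be the identity component of the N\'eron model of $P_K$ \cite{BLR90}. It is smooth with connected fibres. The component groups are finite and almost all trivial, so after replacing $\mcL$ by a power we may assume that $a$ extends to a section of $\mcA$.

Start with any projective model $\mcX$ of $X_K$, and let $\mcD$ be the closure of $D$ in $\mcX\times_T\mcA$. By the flattening theorem \cite[I, 5.2.2]{RG71}, $\mcD$ becomes flat over $\mcX$ after a blow-up of $\mcX$ centred away from $X_K$. Make this blow-up and normalize. Now $\mcD$ contains no fibre of the smooth morphism $\mcX\times_T\mcA\to\mcX$. The Ramanujam--Samuel theorem \cite[21.14.1, 21.14.3]{EGA} says that, on a scheme smooth over a normal variety, a Weil divisor containing no component of a fibre is Cartier. Thus $\mcD$ is Cartier. View $a$ and $0$ as sections $\mcX\to\mcX\times_T\mcA$, and put
\[
\mcN=a^*\mcO(\mcD)\otimes0^*\mcO(-\mcD).
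\]
This restricts to $\mcL$ on $X$. It is algebraically trivial on each fibre $\mcX_t$ because $\mcA_t$ is connected.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f:\mcX\to T$ be a surjective morphism from a normal projective variety to a smooth curve over an algebraically closed field. Let $F$ be a closed fibre which is a normal variety. If a numerically trivial line bundle $\mcN$ on $\mcX$ is torsion on $F$, then it is torsion on the generic fibre.
\end{lemma}

\begin{proof}
Let $G$ be the reduced identity component of the kernel of $\Pic^0(\mcX)\to\Pic^0(F)$. A power of $\mcN$ lies in $G$, so it is a pullback under $\beta:\mcX\to\Alb(\mcX)\to G^\vee$. The morphism $\beta|_F$ induces zero on $\Pic^0$, so it is constant. By the rigidity lemma, $\beta$ also contracts the generic fibre.
\end{proof}

\subsection{The trace of Frobenius}

\begin{lemma}\label{lem:trace}
Let $(V,\Theta)$ be a pair over an algebraically closed field of characteristic $p>0$, and let $x$ be a smooth closed point with $\mult_x\Theta<1$. Then the trace map
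\[
\Fr^e_*\mcO_V\bigl((1-q)K_V-\lfloor q\Theta\rfloor\bigr)\to\mcO_V
\]
is surjective at $x$ for every $e\geq1$.
\end{lemma}

\begin{proof}
In local coordinates $x_1,\dots,x_d$, the trace of a function $h$ is a unit exactly when $(x_1\cdots x_d)^{q-1}$ occurs in the expansion of $h$. A local equation $g$ of $\lfloor q\Theta\rfloor$ contains a monomial $\prod x_i^{a_i}$ of degree at most $q-1$. Take $h=g\prod x_i^{q-1-a_i}$.
\end{proof}

\section{Main Theorems}

\subsection{Kodaira dimension $1$}\label{sub:kappa1}
We begin with the statement which takes the place of abundance on the generic fibre. The divisor $B$ in it may have negative coefficients, and this is why no terminal model is needed.

\begin{proposition}\label{prop:surface}
Let $S$ be a regular integral projective surface over a field of characteristic $p>0$. Suppose that
\[
K_S+B\sim_\mbQ D,
\]
where $B$ is a $\mbQ$-divisor with coefficients at most $1$ and $D$ is a nonzero effective nef $\mbQ$-divisor. Then $\kappa(D+B^-)\geq1$.
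\end{proposition}

\begin{proof}
Take a counterexample in which $D$ has as few irreducible components as possible. Then every effective divisor supported in $\Supp(D+B^-)$ has $\kappa=0$.

\medskip\noindent
\textbf{Step 1:} \emph{$K_S\cdot C=D\cdot C=0$ for each component $C$ of $D$, and each component of $B$ either lies in $D$ or is disjoint from it.}

If $C$ is a component of $D+B^-$, then $D\cdot C=0$. Otherwise $(nD+C)^2>0$ for $n\gg0$, contrary to (S1). Thus $D^2=B^-\cdot D=0$.

Suppose that $K_S\cdot C<0$ for a component $C$ of $D$. Then $C^2<0$ by (S1), so (S3) gives a contraction $\pi:S\to S'$ of $C$. We have $D=\pi^*\pi_*D$, and $\pi^*\pi_*(D+B^-)$ is supported in $\Supp(D+B^-)$. So $(S',\pi_*B,\pi_*D)$ is a counterexample with fewer components, which is impossible.

Hence $K_S\cdot C\geq0$ for every component $C$ of $D$. The assertions now follow from $0=D^2=K_S\cdot D+B^+\cdot D$, since no term on the right is negative.

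\medskip\noindent
\textbf{Step 2:} \emph{There are nonzero effective divisors $Z$ and $E$, with the same support contained in $\Supp D$, such that $\omega_Z\cong\mcO_Z$ and $\mcO_Z(E)\cong\mcO_Z$.}

By (S2), $\chi(\mcO_{nD})=0$ whenever $nD$ is integral, and so $h^1(\mcO_{nD})\neq0$. Choose a minimal effective divisor $Z$ supported in $\Supp D$ with $h^1(\mcO_Z)\neq0$, and a nonzero section $\sigma$ of $\omega_Z$. For each component $C$ of $Z$ there is an exact sequence
\[
0\to\omega_{Z-C}\to\omega_Z\to\omega_Z|_C\to0,
\]
and $h^0(\omega_{Z-C})=0$ by minimality. Hence $\sigma|_C\neq0$, and $Z\cdot C=(K_S+Z)\cdot C\geq0$. So $Z$ is nef. As $Z\cdot D=0$, we get $Z\cdot C=0$ for every component $C$ of $D$.

This has two consequences. First, for $C$ in $Z$ the nonzero section $\sigma|_C$ has degree $0$. So $\sigma$ vanishes nowhere, and $\omega_Z\cong\mcO_Z$. Second, each component of $D$ either lies in $Z$ or is disjoint from it. By Step 1 the same holds for the components of $B$.

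For sufficiently divisible $r>0$ we may therefore write
\[
r(K_S+Z)\sim r(Z+D-B)=E+E',
\]
where $E$ is supported in $Z$ and $E'$ is disjoint from $Z$. Since $B$ has coefficients at most $1$, every component of $Z$ has positive coefficient in $E$. Finally $\mcO_Z(E)\cong\omega_Z^{\otimes r}\cong\mcO_Z$.

\medskip\noindent
\textbf{Step 3:} \emph{$h^1(\mcO_{qZ})$ is unbounded as $q\to\infty$.}

The morphism $\Fr^e:S\to S$ maps the scheme $qZ$ into $Z$. Pulling back the trivialization of $\mcO_Z(-E)$ gives $\mcO_{qZ}(-qE)\cong\mcO_{qZ}$. So there is an exact sequence
\[
0\to\mcO_{qZ}\to\mcO_{qZ+qE}\to\mcO_{qE}\to0.
\]
The section $1$ of the middle term has nonzero image, so $h^0(\mcO_{qZ+qE})>h^0(\mcO_{qZ})$. Both sheaves have $\chi=0$ by (S2), because $K_S$, $Z$ and $E$ have degree $0$ on each component of $Z$. If $q'$ is a power of $p$ with $q'Z\geq qZ+qE$, then $\mcO_{q'Z}$ surjects onto $\mcO_{qZ+qE}$, and we obtain
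\[
h^1(\mcO_{q'Z})\geq h^1(\mcO_{qZ+qE})>h^1(\mcO_{qZ}).
\]
This proves Step 3.

\medskip
Now the sequence $0\to\omega_S\to\omega_S(qZ)\to\omega_{qZ}\to0$ gives
\[
h^0(K_S+qZ)\geq h^1(\mcO_{qZ})-h^1(\omega_S).
\]
So $\kappa(K_S+qZ)\geq1$ for some $q$. But $K_S+qZ\sim_\mbQ qZ+D-B\leq c(D+B^-)$ for $c\gg0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:kappa1}
Let $k$ be algebraically closed of characteristic $p>0$, and $(X,\Delta)$ a projective lc pair of dimension $3$ over $k$. If $K_X+\Delta$ is nef and $\kappa(X,K_X+\Delta)=1$, then it is semi-ample.
\end{theorem}

\begin{proof}
Put $L=K_X+\Delta$. Choose two independent sections of a Cartier multiple $mL$, and let $t\in k(X)$ be their ratio. Blowing up their base ideal and normalizing gives a projective birational morphism $\mu:Y\to X$ such that $t$ defines a morphism $f:Y\to\mbP^1$ and
\[
m\mu^*L\sim F+R.
\]
Here $F$ is a fibre of $f$ and $R$ is an effective Cartier divisor. The generic fibre $S$ of $f$ is an integral projective surface over $k(t)$. It can be made regular by repeatedly blowing up closed points and normalizing \cite{Lip78}. Performing the same operations on $Y$ along the closures of these points, we may assume that $S$ is regular.

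Write $K_Y+\Delta_Y=\mu^*L$ with $\mu_*\Delta_Y=\Delta$. The coefficients of $\Delta_Y$ are at most $1$ because $(X,\Delta)$ is lc, and $\Delta_Y^-$ is $\mu$-exceptional. Set $B=\Delta_Y|_S$ and $D=\frac1mR|_S$. Then $K_S+B\sim_\mbQ D$, and $D$ is effective and nef.

Suppose that $D\neq0$. By Proposition \ref{prop:surface} there is a function $u\in k(X)$, transcendental over $k(t)$, whose poles on $S$ lie in $\Supp(D+B^-)$. Each of its polar divisors on $Y$ therefore lies in $R$, lies in a fibre of $f$, or is $\mu$-exceptional. So for a suitable effective divisor $A$ on $\mbP^1$ of large degree $n$,
\[
\operatorname{div}_X(u)+\mu_*(f^*A+nR)\geq0.
\]
Since $\mu_*(f^*A+nR)\in|nmL|$, the function $u$ is a ratio of two sections of $nmL$. So is $t$, and this contradicts $\kappa(X,L)=1$. Hence $D=0$, that is, $R$ is vertical.

Let $g:Y\to T$ be the Stein factorization of $f$. Let $G$ be the smallest $\mbQ$-divisor on the smooth curve $T$ with $g^*G\geq R$, and put $R'=g^*G-R$. Then $G$ and $R'$ are effective, and $\Supp R'$ contains no whole fibre of $g$. If $R'\neq0$, then, since the fibres are connected, some curve $\Gamma$ in a fibre meets $\Supp R'$ without lying in it. This gives
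\[
m\mu^*L\cdot\Gamma=R\cdot\Gamma=-R'\cdot\Gamma<0,
\]
although $L$ is nef. So $R=g^*G$, and $F+R$ is the pullback of a $\mbQ$-divisor of positive degree on $T$. Thus $\mu^*L$ is semi-ample, and so is $L$ because $X$ is normal.
\end{proof}

\subsection{Numerical dimension $0$ case}
We spread $X$ out over a curve and show that $K_X+\Delta$ extends to a numerically trivial divisor on the total space. Whether it is torsion can then be tested on a closed fibre, which is defined over a smaller field.

\begin{theorem}\label{thm:trivial}
Let $(X,\Delta)$ be a projective pair over an algebraically closed field $k$ of characteristic $p>0$. Suppose that, at all closed points $x$ outside a finite set $\Sigma$, the variety $X$ is smooth and $\mult_x\Delta<1$. If $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\mbQ0$.
\end{theorem}

\begin{proof}
Let $n=\dim X\geq1$. The data and the hypotheses descend to the algebraic closure of a finitely generated field. So we may assume that $k$ has finite transcendence degree over $\mathbb F_p$, and we use induction on this degree. If $k=\overline{\mathbb F}_p$, every point of $\Pic^0(X)$ is torsion and we are done. Otherwise choose an algebraically closed subfield $k_0$ over which $k$ has transcendence degree $1$.

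\medskip\noindent
\textbf{Step 1:} \emph{The family.}

Apply Lemma \ref{lem:model} to a Cartier multiple of $K_X+\Delta$, with $K$ so large that $\Delta$ and $\Sigma$ are defined over it. We obtain $f:\mcX\to T$ and $\mcN$. Let $\overline\Delta$ and $\overline\Sigma$ be the closures in $\mcX$; the latter is a finite union of horizontal curves. For some $r>0$ and some vertical Weil divisor $V$ we have $\mcN\cong\mcO_\mcX(r(K_\mcX+\overline\Delta)+V)$. Put
\[
\Theta=\overline\Delta+\tfrac1rV,\qquad L=K_\mcX+\Theta.
\]
Then $rL$ is Cartier and numerically trivial on every fibre. After adding fibres to $\mcN$ and $V$, we may assume that $\Theta\geq0$ and that $L$ has nonnegative degree on each curve in $\overline\Sigma$.

Over a nonempty open set $T^0\subset T$ the hypotheses spread out as follows. Each closed fibre $F$ is a normal variety with $L|_F\sim_\mbQ K_F+\Theta|_F$. At each closed point $x\in F\setminus\overline\Sigma$, the morphism $f$ is smooth and
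\[
\mult_x\Theta\leq\mult_x(\Theta|_F)<1.
\]
Here we use that multiplicity along the fibres is upper semicontinuous on the smooth locus of $f$. By induction, $L|_F\sim_\mbQ0$ for these fibres. In numerical statements below, $F$ may be any closed fibre.

Fix a very ample divisor $A$ on $\mcX$, and put $H=(n+1)A$ and $N=L+F$.

\medskip\noindent
\textbf{Step 2:} \emph{Let $M$ be a Cartier divisor which is numerically equivalent to $H$ on every fibre. If $M-N$ is ample, then $M$ is nef.}

The divisor $M$ is positive on vertical curves and on the curves in $\overline\Sigma$. On any other curve $\Gamma$ choose a closed point $x\notin\overline\Sigma$ lying over $T^0$, and let $F$ be the fibre through $x$. Twisting the map of Lemma \ref{lem:trace} by $M$ gives a map
\[
\mcE:=\Fr^e_*\mcO_\mcX\bigl(K_\mcX+\lceil q(M-L)\rceil\bigr)\to\mcO_\mcX(M)
\]
which is surjective at $x$. The divisor $M-L-F$ is ample, and $M-L-iA$ is $f$-ample for $1\leq i\leq n$. We apply the projection formula and Serre vanishing, treating each residue of $q$ modulo $r$ separately. For $e\gg0$ this gives
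\[
H^1(\mcX,\mcE(-F))=0,\qquad R^if_*\bigl(\mcE(-iA)\bigr)=0\quad\text{for all }i>0.
\]
By the second vanishing and relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz04}, the map $f^*f_*\mcE\to\mcE$ is surjective. So $\mcE|_F$ is globally generated. By the first vanishing, its sections lift to $\mcX$. Hence some section of $\mcO_\mcX(M)$ is nonzero at $x$, and $M\cdot\Gamma\geq0$.

\medskip\noindent
\textbf{Step 3:} \emph{$L+2F$ is nef.}

Let $m$ be a positive multiple of $r$, and put $M_c=H+mN+cF$. Since $H+mN$ is $f$-ample, $M_c$ is nef for $c\gg0$. If $M_c$ is nef for an integer $c\geq m$, then
\[
M_{c-1}-N=\Bigl(1-\frac1m\Bigr)M_c+\frac1mH+\Bigl(\frac cm-1\Bigr)F
\]
is ample, so $M_{c-1}$ is nef by Step 2. By descending induction, $M_m=H+m(L+2F)$ is nef. Now divide by $m$ and let $m\to\infty$.

\medskip
To finish, take $F$ over $T^0$ and choose $\lambda\in\mbQ$ with $(L-\lambda F)\cdot A^n=0$. Since $L$ and $F$ are numerically trivial on $F$,
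\[
(L-\lambda F)^2\cdot A^{n-1}=(L+2F)^2\cdot A^{n-1}\geq0.
\]
So $L-\lambda F\equiv0$ by the Hodge index theorem. Its restriction to $F$ is torsion by Step 1. By Lemma \ref{lem:rigid} it is torsion on the generic fibre, which means that $K_X+\Delta\sim_\mbQ0$.
\end{proof}

\begin{theorem}\label{thm:klt}
Over an algebraically closed field of characteristic $p>5$, every projective klt pair $(X,\Delta)$ of dimension $3$ with $K_X+\Delta\equiv0$ satisfies $K_X+\Delta\sim_\mbQ0$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.7]{Bir16} there are a terminal pair $(Y,\Delta_Y)$ and a projective birational morphism $\mu:Y\to X$ with $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. At each point $y$ of codimension at most $2$, the variety $Y$ is regular and $\mult_y\Delta_Y<1$ \cite[Theorem 2.29]{Kol13}. The closed set where one of these conditions fails is therefore finite. Apply Theorem \ref{thm:trivial} to $(Y,\Delta_Y)$ and push forward to $X$.
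\end{proof}

\end{document}
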